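# Short proofs of the Cant–Eick theorems on genera of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant and Eick proved that, in every Hirsch length $n\ge4$, arbitrarily many finitely generated torsion-free nilpotent groups can share the same finite quotients. They deduced this from a computer-assisted description of all genera in Hirsch length at most 5. We prove the first theorem directly, using only integer matrices and the Chinese remainder theorem. We then prove the full description by hand. The same calculation yields the Eick–Engel isomorphism classification, on which the original proof relied.

## 1. Introduction

A *$\mathcal T$-group* is a finitely generated torsion-free nilpotent group. Its *genus* is the set of isomorphism classes of $\mathcal T$-groups with the same finite quotients. Let $I_i/\gamma_i(G)$ be the torsion subgroup of $G/\gamma_i(G)$, where $\gamma_i$ denotes the lower central series. The *type* of $G$ is the sequence of ranks of the nonzero free abelian groups $L_i=I_i/I_{i+1}$. We write $[r,s]=r^{-1}s^{-1}rs$.

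### Previous results

Pickel [Pi] proved that every genus is finite. Grunewald and Scharlau [GS] proved that the genus is trivial for groups of class at most 2 and Hirsch length at most 5, and that it can be arbitrarily large in Hirsch length 6. Eick and Engel [EE] classified the $\mathcal T$-groups of Hirsch length at most 5 up to isomorphism. Cant and Eick [CE] determined their genera and deduced the following.

**Theorem A** ([CE, Theorem 1 and Corollary 3]). *For all $n\ge4$ and $m\ge1$ there is a $\mathcal T$-group of Hirsch length $n$ and type $(n-2,1,1)$ whose genus has more than $m$ elements.*

To state the classification, let $t=(a,b,c,d,f,g,h)$ be a tuple of integers. Let $G(t)$ have generators $x,y,e_3,e_4,e_5$ and relations

$$[y,x]=e_3^{a}e_4^{f}e_5^{h},\qquad [e_3,x]=e_4^{b}e_5^{g},\qquad [e_4,x]=e_5^{c},\qquad [e_3,y]=e_5^{d},\tag{1}$$

with all other pairs of generators commuting. Call $t$ *admissible* if it belongs to a row of this table.

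| Type | Restrictions | Leading parameters |
|---|---|---|
| $(2,1,1)$ | $a,b>0$; omit $e_5$ and $c,d,g,h$ | $a,b$ |
| $(3,1,1)$ | $a=b=0$; $c,f>0$; $d\ge0$ | $c,d,f$ |
| $(2,1,1,1)$ | $a,b,c>0$; $d\ge0$ | $a,b,c,d$ |
| $(2,1,2)$ | $c=g=0$; $a,b,d>0$; $b$ divides $d$ | $a,b,d$ |

Let $R$ be $\mathbb Z$ or the ring $\mathbb Z_p$ of $p$-adic integers. Write $t\sim_R t'$ if $t$ and $t'$ belong to the same row, have equal leading parameters, and satisfy the corresponding condition below. Congruences are taken in $R$, and congruence modulo $0$ means equality.

* **Type $(2,1,1)$.** For some $u\in R^\times$,
$$uf'\equiv f \pmod{\gcd(a,b)}.$$

* **Type $(3,1,1)$.** For some $u,u_1\in R^\times$,
$$u_1g'\equiv g\pmod{\gcd(c,d)},\qquad uh'\equiv h\pmod{\gcd(c,d,f,g)}.$$

* **Type $(2,1,1,1)$.** For some $u\in R^\times$ and $v,w,z\in R$,
$$\begin{aligned}
uf'&=f-aw+bv,\\
ug'&\equiv g+cw+bz\pmod d,\\
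u^2h'&\equiv h+gv+fz+bvz\pmod{\gcd(a,c,d)}.
\end{aligned}$$

* **Type $(2,1,2)$.** For some $P\in\mathrm{GL}_2(R)$ with $P_{12}\in(d/b)R$,
$$(f',h')P-(f,h)\in\gcd(a,b)R\times\gcd(a,d)R.$$

**Theorem B** ([EE]; [CE, Theorems 2, 4, 5 and 6]). *Up to isomorphism, the $\mathcal T$-groups of class at least 3 and Hirsch length at most 5 are exactly the groups $G(t)$ with $t$ admissible, and they have the types shown. Every group in the genus of $G(t)$ has the same type as $G(t)$. For admissible $t$ and $t'$:*

1. *$G(t)\cong G(t')$ if and only if $t\sim_{\mathbb Z}t'$.*
2. *$G(t)$ and $G(t')$ have the same finite quotients if and only if $t\sim_{\mathbb Z_p}t'$ for all primes $p$.*

Section 6 translates this statement into the notation of [CE].

### What is new

The contribution of this paper is the proofs. The only earlier proof I know of Theorem A or of the description of the genera is that of [CE]. It starts from the classification in [EE] and parametrised Hall polynomials, and uses GAP to derive the equations for an isomorphism. It then needs Hirshon's cancellation theorem [Hi] to reach all Hirsch lengths. None of these tools is used here.

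* The proof of Theorem A, in Section 2, treats all $n$ at once. It uses no classification and no completions, and it is independent of the rest of the paper.
* The proof of Theorem B encodes a group by two commuting linear maps and one vector. One linear calculation handles three types, and a $2\times2$ matrix equation handles the fourth. Both work over $\mathbb Z$ and $\mathbb Z_p$ simultaneously. The only outside inputs are Smith normal form and the three general facts listed in Section 3.

The examples and normal forms are those of [CE] and [EE], as is the use of characteristic subgroups to make isomorphisms triangular. Comparing a cyclic extension with the one defined by a power of its automorphism is an idea found in Baumslag [B] and Hempel [He]. Lemma 3 is an explicit form of the classical description of $H^2(\mathbb Z^2,A)$; compare the classification of torus bundles over tori by Sakamoto and Fukuhara [SF].

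## 2. Proof of Theorem A

Fix a prime $q>2m+1$, and let $V=\mathbb Z^{n-1}$ have basis $v_1,\dots,v_{n-1}$. For $1\le\alpha<q$, define endomorphisms $N_\alpha$ and $E$ of $V$ by

$$N_\alpha v_1=qv_2+\alpha v_3,\qquad N_\alpha v_2=qv_3,\qquad Ev_1=v_3,$$

with all remaining basis vectors sent to $0$. Put

$$G_\alpha=V\rtimes\langle x\rangle,\qquad x^{-1}vx=(1+N_\alpha)v,$$

where $x$ has infinite order. We have $N_\alpha^2=q^2E$ and $N_\alpha E=EN_\alpha=E^2=0$. Since $\gamma_{i+1}(G_\alpha)=N_\alpha^iV$ for $i\ge1$, the group $G_\alpha$ is a $\mathcal T$-group of Hirsch length $n$ and type $(n-2,1,1)$.

For every integer $k$, the element $x^k$ acts on $V$ as $1+N_{\alpha,k}$, where

$$N_{\alpha,k}=kN_\alpha+\tbinom k2q^2E.$$

**The groups $G_\alpha$ all have the same finite quotients.** Let $\pi\colon G_\alpha\to Q$ be a surjection onto a finite group, and let $1\le\beta<q$. By the Chinese remainder theorem there is $k>0$, prime to $|Q|$, with $\alpha=k\beta+qr$ for some integer $r$. Define $P\colon V\to V$ by

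$$Pv_2=kv_2+\Big(kr+\tbinom k2q\Big)v_3,\qquad Pv_3=k^2v_3,\qquad Pv_i=v_i\quad(i\ne2,3).$$

Then $PN_\beta=N_{\alpha,k}P$. Indeed, both sides send

$$v_1\mapsto kqv_2+\Big(k\alpha+\tbinom k2q^2\Big)v_3,\qquad v_2\mapsto k^2qv_3,\qquad v_i\mapsto0\quad(i\ge3).$$

Hence $v\mapsto Pv$, $x\mapsto x^k$ defines a homomorphism $G_\beta\to G_\alpha$. Its image $H$ has index $k\det P=k^4$. The index of $\pi(H)$ in $Q$ divides both $k^4$ and $|Q|$, so it is $1$. Thus $Q$ is a quotient of $G_\beta$.

**If $G_\beta\cong G_\alpha$, then $\beta\equiv\pm\alpha\pmod q$.** The subgroup $V$ is the centraliser of $[G_\alpha,G_\alpha]=N_\alpha V$, because $N_{\alpha,k}N_\alpha=kq^2E\neq0$ for $k\ne0$. An isomorphism therefore restricts to some $S\in\mathrm{GL}(V)$ and sends $x$ into $x^\varepsilon V$, with $\varepsilon=\pm1$. Consequently

$$SN_\beta S^{-1}=N_{\alpha,\varepsilon}.\tag{2}$$

Squaring (2) and dividing by $q^2$ gives $SES^{-1}=E$. Reducing (2) modulo $q$ now gives $\beta E\equiv\varepsilon\alpha E$, as claimed.

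So $G_1,\dots,G_{(q-1)/2}$ are more than $m$ pairwise non-isomorphic groups in one genus. ∎

## 3. Normal forms

For Theorem B we use the following standard facts.

* **(F1)** In a $\mathcal T$-group, $[I_i,I_j]\le I_{i+j}$ [Pa, Chapter 11]. Hence commutators make $\bigoplus L_i$ a graded Lie ring. Since $\gamma_i(G)$ has finite index in $I_i$, the subgroup $[L_i,L_1]$ has finite index in $L_{i+1}$.
* **(F2)** Finitely generated groups have the same finite quotients if and only if their profinite completions are isomorphic [DFPR]. For nilpotent groups, this means that their pro-$p$ completions are isomorphic for every $p$.
* **(F3)** Pro-$p$ completion is exact on finitely generated nilpotent groups. On finitely generated abelian groups it is $-\otimes\mathbb Z_p$ [BK, Chapter VI].

**Lemma 1.** *Every $\mathcal T$-group $G$ of class at least 3 and Hirsch length $n\le5$ is isomorphic to some $G(t)$ with $t$ admissible. Conversely, each such $G(t)$ is a $\mathcal T$-group of the type shown in the table.*

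*Proof.* By (F1), $L_1$ has rank at least 2, and if it has rank 2 then $L_2$ has rank 1. This leaves only the four listed types. In each, the commutator is a nonzero alternating form on $L_1$ with values in $L_2\cong\mathbb Z$. Define $A\le G$ by letting $A/I_2$ be the radical of this form. Since $L_1$ has rank 2 or 3, we have $G/A\cong\mathbb Z^2$.

We claim that $A$ is abelian. If $L_1$ has rank 2, then $A=I_2$ is cyclic modulo $I_3$, and $[I_2,I_3]\le I_5=1$. In type $(3,1,1)$, the Jacobi identity shows that $A/I_2$ brackets trivially with $[L_1,L_1]$, hence with $L_2$. Thus $[A,I_2]\le I_4=1$, and $A/I_2$ is cyclic. In both cases $A$ is cyclic modulo its centre, which proves the claim.

Write $A$ additively. Choose a basis $e_3,\dots,e_n$ that is *adapted*, meaning that each $I_i$ with $i\ge2$ is spanned by a final segment. For $x,y$ forming a basis modulo $A$, put

$$Xe=[e,x],\qquad Ye=[e,y]\quad(e\in A),\qquad \kappa=[y,x]\in A.$$

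Then $x$ and $y$ act on $A$ as $1+X$ and $1+Y$. These maps commute because $G/A$ is abelian.

In type $(2,1,2)$, the homomorphism $[e_3,\,\cdot\,]\colon G/A\to I_3$ has image of finite index, by (F1). By Smith normal form we can choose $x,y,e_4,e_5$ so that $Xe_3=be_4$ and $Ye_3=de_5$, with $b,d>0$ and $b\mid d$. The $e_3$-coefficient $a$ of $\kappa$ is nonzero. Negating all the $e_i$, if necessary, makes it positive.

In the other types, $[e_{n-1},\,\cdot\,]\colon G/A\to\mathbb Ze_n$ is a nonzero homomorphism. Choose $x,y$ so that $y$ generates its kernel. Then $Ye_{n-1}=0\ne Xe_{n-1}$. If $n=5$, both $Xe_3$ and $Ye_3$ lie in $\langle e_4,e_5\rangle$, and $XYe_3=YXe_3=0$ forces $Ye_3\in\langle e_5\rangle$. So the relations (1) hold, with $a=b=0$ in type $(3,1,1)$. The leading parameters other than $d$ are nonzero by (F1), and successive sign changes of the $e_i$ make them positive. If $d<0$, invert $y$ and all the $e_i$. This negates $d$ and preserves $a,b,c,f$.

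Conversely, for admissible $t$, let $A$ be free abelian on the $e_i$. The relations (1) prescribe

$$\begin{gathered}
Xe_3=be_4+ge_5,\qquad Xe_4=ce_5,\qquad Ye_3=de_5,\\
Xe_5=Ye_4=Ye_5=0,\qquad \kappa=ae_3+fe_4+he_5.
\end{gathered}\tag{3}$$

In particular $X^3=XY=YX=Y^2=0$. As $X$ and $Y$ commute, $e\mapsto(1+X)e$, $y\mapsto y\kappa$ is an automorphism of $A\rtimes\langle y\rangle$. Hence $G(t)=(A\rtimes\langle y\rangle)\rtimes\langle x\rangle$. This group is torsion-free, and

$$\gamma_2=\mathbb Z\kappa+XA+YA,\qquad \gamma_{i+1}=X\gamma_i+Y\gamma_i\quad(i\ge2).$$

These formulas show that it is nilpotent of the stated type, that $A$ is the subgroup defined in the first paragraph, and that the basis $(e_i)$ is adapted.

Finally, the generators chosen above in $G$ define a homomorphism $G(t)\to G$. It is bijective on $A$ and on the quotient by $A$, so it is an isomorphism. ∎

## 4. Changing generators

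Write $G_R$ for $G$ if $R=\mathbb Z$, and for the pro-$p$ completion of $G$ if $R=\mathbb Z_p$. In the latter case homomorphisms are continuous and subgroups are generated topologically.

By (F3), $(I_i)_R$ contains $\gamma_i(G_R)$ with finite index, and $G_R/(I_i)_R$ is torsion-free. Thus $(I_i)_R$ consists of the elements of finite order modulo $\gamma_i(G_R)$, and every isomorphism $G_R\cong H_R$ respects this series. Its factors are $L_i\otimes R$. Together with (F2), this shows that **the type is constant on a genus**.

Now fix an admissible $t$ and put $\Gamma=G(t)_R$. By (F3), $\Gamma$ is an extension with kernel $A_R=A\otimes R$ and quotient $R^2$. The subgroup $A_R$ is also intrinsically defined, since $A_R/(I_2)_R$ is the radical of the commutator form on $L_1\otimes R$.

A *frame* of $\Gamma$ consists of elements $x',y'$ forming an $R$-basis modulo $A_R$, together with an adapted $R$-basis $e'_3,\dots,e'_n$ of $A_R$. A frame determines $X',Y',\kappa'$ as in Section 3.

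**Lemma 2.** *Let $t'$ be admissible of the same type as $t$. Then $G(t')_R\cong\Gamma$ if and only if some frame of $\Gamma$ satisfies (3) with parameters $t'$.*

*Proof.* An isomorphism carries the standard generators to such a frame, by the preceding remarks. Conversely, such a frame defines a homomorphism $G(t')\to\Gamma$, which extends to $G(t')_R$. The extension is bijective on $A_R$ and on the quotient by $A_R$, hence is an isomorphism. ∎

The next lemma replaces the Hall polynomials. We never need a formula for $[y',x']$, only the set of values it can take.

**Lemma 3.** *Put $J=XA_R+YA_R$. Fix a basis of $\Gamma/A_R$, with determinant $\Delta$ relative to $x,y$. As $x',y'$ range over its lifts, $X'$ and $Y'$ stay fixed, and $\kappa'$ takes exactly the values in $\Delta(\kappa+J)$.*

*Proof.* The maps $X',Y'$ do not depend on the lifts, because $A_R$ is abelian. Both pairs $x,y$ and $x',y'$ generate $\Gamma$ modulo $A_R$, so

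$$J=[A_R,\Gamma]=X'A_R+Y'A_R.$$

In $\Gamma/J$ the subgroup $A_R/J$ is central, so the commutator induces an alternating bilinear map on $\Gamma/A_R$. Hence $\kappa'\equiv\Delta\kappa\pmod J$. Finally, for $r,s\in A_R$,

$$[y's,\,x'r]=\kappa'+X's-Y'r.$$

So every element of $\Delta\kappa+J=\Delta(\kappa+J)$ occurs. ∎

## 5. Proof of Theorem B

**Proposition 4.** *Let $t,t'$ be admissible of the same type. If $G(t)_R\cong G(t')_R$, then corresponding leading parameters are associates in $R$. If the leading parameters are equal, then $G(t)_R\cong G(t')_R$ if and only if $t\sim_Rt'$.*

Non-negative integers that are associates in $\mathbb Z$, or in every $\mathbb Z_p$, are equal. So Theorem B follows from this proposition, Lemma 1, (F2) and the invariance of the type.

To prove the proposition, we determine when a frame as in Lemma 2 exists.

### Types $(2,1,1)$, $(3,1,1)$ and $(2,1,1,1)$

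In type $(2,1,1)$, omit all $e_5$-coordinates and the equations arising from them.

The relations require $y'$ to centralise $e'_{n-1}$, and hence $e_{n-1}$. Now $[e_{n-1},x^iy^j]=iXe_{n-1}$ and $Xe_{n-1}\ne0$. So the frames to consider are those with

$$x'\in x^uy^{u\rho}A_R,\qquad y'\in y^\lambda A_R\qquad(u,\lambda\in R^\times,\ \rho\in R).$$

Put $\Delta=u\lambda$ and $\theta=(u-1)/2$. Note that $\theta\in R$, since $u$ is odd whenever $2$ is not a unit. The binomial theorem gives

$$X'=u(X+\theta X^2+\rho Y),\qquad Y'=\lambda Y.$$

The module $J$ is spanned by $be_4+ge_5$, $ce_5$ and $de_5$. By Lemma 3, the possible commutators are therefore exactly

$$\kappa'=\Delta\big(ae_3+(f+bv)e_4+(h+gv+s)e_5\big)\qquad(v\in R,\ s\in cR+dR).$$

The adapted bases are exactly

$$e_3'=\Delta\mu_3(e_3+we_4+\sigma e_5),\qquad e_4'=\Delta\mu_4(e_4-ze_5),\qquad e_5'=\Delta\mu_5e_5,$$

with $\mu_i\in R^\times$ and $w,z,\sigma\in R$.

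The relations $X'e'_5=Y'e'_4=Y'e'_5=0$ hold automatically. Comparing coefficients in the other four relations of (3) gives

$$\mu_3a'=a,\qquad \mu_4b'=u\mu_3b,\qquad \mu_5c'=u\mu_4c,\qquad \mu_5d'=\lambda\mu_3d\tag{4}$$

and, after substituting (4),

$$\begin{aligned}
\mu_4f'&=f-aw+bv,\\
\mu_5g'&=u\mu_3\big(g+c(w+\theta b)+bz+d\rho\big),\\
\mu_5h'&=h+gv+\mu_4f'z+s-a\sigma.
\end{aligned}$$

Each of the free variables $\rho,\sigma,s$ occurs just once. Eliminating them turns the last two equations into congruences modulo $d$ and $\gcd(a,c,d)$ respectively.

Next take $v+\theta a$ and $w+\theta b$ as the new $v$ and $w$. This removes $\theta$, and changes neither $bv-aw$ nor the class of $v$ modulo $a$. So a suitable frame exists if and only if (4) can be solved together with

$$\begin{aligned}
\mu_4f'&=f-aw+bv,\\
\mu_5g'&\equiv u\mu_3(g+cw+bz)\pmod d,\\
\mu_5h'&\equiv h+gv+fz+bvz\pmod{\gcd(a,c,d)}.
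\end{aligned}\tag{5}$$

In type $(3,1,1)$ the first line of (5) is $\mu_4f'=f$. This and (4) show that corresponding leading parameters are associates.

Suppose now that they are equal. The unit $\lambda$ occurs only in the last equation of (4), which is solved by $\lambda=\mu_5/\mu_3$. The remaining equations read as follows.

* **Type $(2,1,1)$.** Equations (4) say that $\mu_3=1$ and $\mu_4=u$. Only the first line of (5) is present, and it says that $uf'\equiv f\pmod{\gcd(a,b)}$.

* **Type $(2,1,1,1)$.** Equations (4) say that $(\mu_3,\mu_4,\mu_5)=(1,u,u^2)$. Then (5) is the definition of $t\sim_Rt'$.

* **Type $(3,1,1)$.** Equations (4) and the first line of (5) say that $\mu_4=1$ and $\mu_5=u$, with $\mu_3$ free. What remains is
$$\mu_3^{-1}g'\equiv g+cw\pmod d,\qquad uh'\equiv h+gv+fz\pmod{\gcd(c,d)}.$$
Eliminating $v,w,z$ gives the definition of $t\sim_Rt'$, with $u_1=\mu_3^{-1}$.

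### Type $(2,1,2)$

Here $X^2=XY=Y^2=0$ and $J=bRe_4+dRe_5$. Let the rows of $M\in\mathrm{GL}_2(R)$ be the coordinates of $x'$ and $y'$ modulo $A_R$, and put $\Delta=\det M$. Then

$$X'=M_{11}X+M_{12}Y,\qquad Y'=M_{21}X+M_{22}Y.$$

Write $\mathbf e=(e_4,e_5)^{\mathsf T}$, $D=\operatorname{diag}(b,d)$ and $D'=\operatorname{diag}(b',d')$. The adapted bases are exactly

$$e'_3=\Delta\mu(e_3+\mathbf w\mathbf e),\qquad \mathbf e'=\Delta\mu P\mathbf e,$$

with $\mu\in R^\times$, $P\in\mathrm{GL}_2(R)$ and $\mathbf w\in R^2$ a row vector. The elements $e'_4,e'_5$ are automatically central. By Lemma 3, the other relations can be satisfied exactly when

$$\mu a'=a,\qquad MD=D'P,\qquad \mu(f',h')P+a\mathbf w-(f,h)\in bR\times dR.$$

The first equation shows that $a$ and $a'$ are associates. The second shows the same for $b,b'$ and for $d,d'$, by uniqueness of Smith normal form.

If the leading parameters are equal, the first two equations say that $\mu=1$ and

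$$M=DPD^{-1}=\begin{pmatrix}P_{11}&(b/d)P_{12}\\(d/b)P_{21}&P_{22}\end{pmatrix}.$$

This matrix lies in $\mathrm{GL}_2(R)$ exactly when $P_{12}\in(d/b)R$. Eliminating $\mathbf w$ from the third condition now gives the definition of $t\sim_Rt'$.

This proves Proposition 4 and Theorem B. ∎

## 6. The statements in the form given by Cant and Eick

The generators $g_1,\dots,g_5$ of [CE] are our $x,y,e_3,e_4,e_5$, and their parameters are

$$(t_{123},t_{134},t_{145},t_{235},t_{124},t_{135},t_{125})=(a,b,c,d,f,g,h).$$

**Canonical forms.** Since $\mathbb Z^\times=\{\pm1\}$, part 1 of Theorem B gives the unique representatives in parts (a) of their classification theorems.

* In type $(2,1,1)$, take $0\le f\le\frac12\gcd(a,b)$.
* In type $(3,1,1)$, take $0\le g\le\frac12\gcd(c,d)$ and $0\le h\le\frac12\gcd(c,d,f,g)$.
* In type $(2,1,1,1)$, take one tuple from each $\sim_{\mathbb Z}$-class. It can be chosen with $f,g,h\ge0$: use $u=1$, $w=0$ and large $v,z$, then add a multiple of $\gcd(a,c,d)$ to $h$.
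* In type $(2,1,2)$, take one pair $(f,h)$ from each orbit of $\{P\in\mathrm{GL}_2(\mathbb Z):(d/b)\mid P_{12}\}$ on $\mathbb Z/\gcd(a,b)\times\mathbb Z/\gcd(a,d)$.

**Finite congruences.** In $\mathbb Z_p$, congruence modulo a positive integer is congruence modulo its $p$-part. The unknowns in such a congruence may be taken to be integers, with "unit" meaning "prime to $p$". This turns part 2 of Theorem B into their parts (b) for types $(2,1,1)$, $(3,1,1)$ and $(2,1,2)$.

For type $(2,1,1,1)$ they give both our condition and a finite version. Put $\delta=\gcd(a,c,d)$. The finite version allows an error in $b\delta\mathbb Z_p$ in each of the three defining conditions of $\sim_{\mathbb Z_p}$. As in [CE], the two versions are equivalent. The errors in the first two conditions are removed by changing $v$ and $z$ by elements of $\delta\mathbb Z_p$. Neither these changes nor the third error affects the third condition, which is a congruence modulo $\delta$.

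The remaining groups of Hirsch length at most 5 have class at most 2. They are not part of the theorems of [CE], and have trivial genus by [GS].
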